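# Quenches from thermal states in quantum spherical spin glasses: a proof of the dynamic equations with arbitrary replica symmetry breaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the real-time dynamics of the quantum spherical mixed $p$-spin model, quenched from its disorder-dependent Gibbs state, converges as $N\to\infty$ to the unique solution of a closed set of Schwinger-Dyson equations. The result holds at all finite times and for quenches of any strength. The inputs are the Matsubara correlation and the overlap distribution, which may have any pattern of replica symmetry breaking. The only hypothesis concerns the statics. We prove it for every model above an explicit temperature, and for generic mixtures at any temperature along subsequences of sizes. The main tool is a bound on nested commutators that does not depend on $N$.

## 1 Introduction

Our purpose is to prove the equations that govern a mean-field quantum glass prepared in canonical equilibrium and then quenched. Cugliandolo, Lozano and Nessi [1] obtained such equations for the spherical $p$-spin model. Their derivation uses the limit of zero replicas and the saddle point of an oscillatory path integral. They closed the equations for paramagnetic initial states and left the one-step replica symmetry broken case as an extension.

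We go further in three respects.

* We prove convergence and self-averaging at all finite times, with the spherical constraint imposed exactly. The limiting equations have a unique global solution (Theorem 1, Sec. 3.7).
* We close the equations for an arbitrary overlap distribution. One new function is needed: the overlap $M(t,q)$ between the evolving system and an equilibrium configuration with which it initially had overlap $q$.
* We prove the static hypothesis in two regimes (Theorem 2, Sec. 3.9). One contains the pure $p$-spin model at high temperature. The other covers generic mixtures at any temperature.

The obstacle is that positions at different times do not commute, so the classical Gronwall estimates are not available. We show instead that the $n$-th time derivative of the position is bounded by $C^n n!\log^n(n+2)$, uniformly in time as $N\to\infty$. This growth is just slow enough for the Denjoy-Carleman theorem. The dynamics is therefore fixed by its Taylor coefficients at the quench, which we compute by Gaussian integration by parts.

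## 2 The model

### 2.1 Definition

We set $\hbar=1$. A particle moves on the sphere $|s|^2=N$ in $\mathbb R^N$. With $\nabla$ the tangential gradient, its momentum is
$$P=-i\Big(\nabla-\frac{N-1}{2N}s\Big),\qquad P^2=-\Delta+\frac{(N-1)^2}{4N}.$$
It satisfies
$$[s_i,P_j]=i\Big(\delta_{ij}-\frac{s_is_j}N\Big),\quad [P_i,P_j]=-\frac iN(s_iP_j-s_jP_i),\quad s\cdot P=\frac{i(N-1)}2. \tag{1}$$

For $I=(i_1,\dots,i_p)$ let $s_I=s_{i_1}\cdots s_{i_p}$ and $U_p=N^{-(p+1)/2}\sum_I g_Is_I$. Define $U_p'$ in the same way with $g_I'$. All the $g_I,g'_I$ are independent standard Gaussian variables, and $\mathbb E_J$ is the average over them. The Hamiltonians before and after the quench are
$$H_0=\frac{P^2}{2m_0}-N\sum_pJ^0_pU_p,\qquad H=\frac{P^2}{2m}-N\sum_p(J_pU_p+J'_pU'_p).$$
The sums run over $2\le p\le N^{1/3}$, with fixed coefficients that are $O(1/p!)$. This includes all finite mixtures. Put
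$$\xi_0(x)=\sum_{p\ge2}(J_p^0)^2x^p,\quad \xi_1(x)=\sum_{p\ge2}J_p^0J_px^p,\quad \xi(x)=\sum_{p\ge2}(J_p^2+J_p'^2)x^p .$$
The quench of [1] is $(\xi_0,\xi_1,\xi)=(J_0^2,J_0J,J^2)\,x^p/2$.

The brackets $\langle\cdot\rangle$ denote the Gibbs state of $H_0$ at inverse temperature $0<\beta<\infty$. With $s(t)=e^{iHt}se^{-iHt}$ and $r(u)=e^{iH_0u}se^{-iH_0u}$, we study
$$G_N(t,t')=\frac1N\langle s(t)\cdot s(t')\rangle,\qquad K_N(t,\tau)=\frac1N\langle s(t)\cdot r(i\tau)\rangle,\quad 0\le\tau\le\beta .$$
Replicas $s^1=s,s^2,\dots$ are independent copies with the same disorder. Their number is always a positive integer.

**Hypothesis (H).** Along the sequence of sizes considered:

* **(H1)** Under the disorder-averaged Feynman-Kac measure of $e^{-\beta H_0}$, the overlap between the positions of a path at imaginary times $0$ and $\tau$ converges in probability to a constant $Q(\tau)$, for each $\tau$. The $p$-th moment of this overlap is $N^{-p}\sum_I\mathbb E_J\langle s_Ir_I(i\tau)\rangle$.
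* **(H2)** The overlaps $s^a\cdot s^b/N$ converge in law to an array $(q_{ab})$ that obeys the Ghirlanda-Guerra identities [12]. That is, given $(q_{ab})_{a,b\le n}$, the law of $q_{1,n+1}$ is $n^{-1}(\mu+\sum_{c=2}^n\delta_{q_{1c}})$, where $\mu$ is the law of $q_{12}$.

By Panchenko's theorem [13], (H2) implies ultrametricity: the two smallest of $q_{12},q_{13},q_{23}$ coincide almost surely. The paramagnetic ansatz of [1] is (H) with $\mu=\delta_0$.

### 2.2 Background

The real-time equations for disorder-independent initial states go back to [2], and the replica solution of the statics to [3]. Thomson, Urbani and Schirò [4] studied quenches numerically, preparing a paramagnetic state with a bath. Lang, Sachdev and Diehl [5] recovered the algebra of Parisi matrices from late-time Keldysh equations. All these works use formal functional methods, as do the classical treatments of thermal initial conditions in [6].

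For classical Langevin dynamics, Ben Arous, Dembo and Guionnet [7] proved the limit from disorder-independent data. Dembo and Subag [8] treated Gibbs data in the replica symmetric phase and, for generic mixtures, in the strictly one-step phase. Rigorous quantum results concern equilibrium, as for the Sachdev-Ye-Kitaev [9] and Sherrington-Kirkpatrick [10] models, or qubits evolving from a product state [11]. We know of no proof of the real-time equations of the quantum spherical model with $p\ge3$, for any initial state.

Several ingredients below are borrowed:

* the classical behaviour of invariant observables at large $N$ [15];
* quasi-analytic vectors [16] and the counting of nested commutators [17];
* complex phase-space representations [18] and the dyadic decomposition of Rademacher and Menshov;
* double-commutator inequalities [19];
* the product of Parisi matrices [14], and the derivation of the Ghirlanda-Guerra identities from differentiability of the free energy [13].

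## 3 Large $N$ limit of the operator dynamics

Hypothesis (H) is not used before Sec. 3.6. Constants $C$ may depend on the model, but not on $N$, on time or on the order of a derivative.

### 3.1 Operators

Let $\mathcal L=i[H,\cdot]$ and $\mathcal L_0=i[H_0,\cdot]$. Let $F$ be minus the Euclidean gradient of the potential in $H$. Then
$$\mathcal Ls=\frac Pm,\qquad \mathcal LP=F-\frac12\{Z,s\},\qquad Z=\frac{P^2}{mN}+\frac{s\cdot F}N-\frac{N-1}{2mN^2}. \tag{2}$$
To check the kinetic part, let $\hat a=l+(N-2)/2$ on spherical harmonics of degree $l$, so that $NP^2=\hat a^2+(2N-3)/4$. Since $s$ changes $l$ by $\pm1$, one has $[\hat a^2,[\hat a^2,s]]=2\{\hat a^2,s\}-s$.

A *word* of length $L$ is an operator $\sum T_{i_1\dots i_L}x^1_{i_1}\cdots x^L_{i_L}$ whose letters $x^k$ are positions or momenta of replicas. Its *size* is
$$|T|=\sup\{|T(X_1,\dots,X_L)|:\ X_k\in\mathbb C^N,\ |X_k|^2=N\}.$$
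Let $\gamma=1+\max_p4^{-p}(|U_p|+|U_p'|)$, where the bars denote sizes. By the Sudakov-Fernique inequality, the maximum of a standard Gaussian $p$-linear form over real unit vectors has mean at most $p\sqrt N$. Complex vectors cost a factor $2^{p/2}$. Gaussian concentration then gives
$$\mathbb P(\gamma>C+x)\le Ce^{-Nx^2/C}\quad(x\ge1),\qquad \limsup_N\mathbb E_J\gamma^j\le C^j .$$

We call a scalar *tame* if it is a sum of words with a bounded number of momenta and lengths $O(N^{1/3})$, such that for some $k$
$$\sum|T|\,\alpha^L\le C_\alpha\gamma^k\qquad\text{for every }\alpha .$$
A vector $X$ is tame if $v\cdot X/N$ is tame, with $v$ counted as an extra classical letter. Sizes are submultiplicative under products, scalar products $X\cdot Y/N$, and substitution of a vector for a letter. The right-hand sides of (2) are tame with $k=1$. Hence $\mathcal L$ and $\mathcal L_0$ preserve tameness.

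For commuting letters of norm $\sqrt N$, a word is bounded by its size. The key estimate is that non-commutativity costs only a logarithm per momentum.

**Lemma 1.** *Consider a word of length $L\le N$ with $\ell$ momenta. Take a product state in which the expectation of $(1+P^2/N)^\ell$ is at most $\kappa^{2\ell}$ for each replica. For $N\ge N(\ell)$, the modulus of the expectation of the word is at most*
$$C^L\,|T|\,\big(\log(L+1)+\kappa\big)^\ell .$$

*Proof.* We treat one replica. For several, repeat the construction independently for each.

We first pass to flat space. Write $L^2(\mathbb R^N)=L^2(\text{sphere})\otimes L^2(d\varrho)$, with $\varrho$ the radius. Put the radial factor in the state $\chi(\varrho-\sqrt N)$, for a fixed normalised $\chi\in C_c^\infty(0,1)$. With $\lambda=\varrho/\sqrt N\in[1,2]$, the flat canonical operators $x,\pi$ satisfy
$$x=\lambda s,\qquad \frac1{2N}\sum_i\{x_i,\,x_i\pi_j-x_j\pi_i\}=\lambda P_j .$$
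So the expectation of the word, multiplied by that of $\lambda^L\ge1$, is a sum of expectations of $4^\ell$ words in $x,\pi$. Each has size at most $|T|$, length at most $3L$, and $\ell$ letters $\pi$.

Moreover $\pi^2=-\partial_\varrho^2+(NP^2-\frac{N-1}2)/\varrho^2$. In the expansion of $(\pi^2/N)^\ell$, every term containing $\partial_\varrho^2$ carries a factor $1/N$. Its expectation is thus at most $2\kappa^{2\ell}$ for $N\ge N(\ell)$.

Next we represent ordered moments by classical random vectors. Draw $\zeta\in\mathbb R^{2N}$ from the Husimi density of the state. Its two marginals are the laws of $x$ and $\pi$ convolved with a Gaussian of variance $1/2$. If $\zeta'$ is an independent standard Gaussian vector, the moments of $\zeta+i\zeta'/\sqrt2$ are the Weyl-ordered moments. Ordered moments follow from these by Wick's rule. The contraction between a letter $x_i$ in place $k$ and a letter $\pi_j$ in place $l$ is $\frac i2\,\mathrm{sgn}(l-k)\,\delta_{ij}$.

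To produce this contraction, let $d=\lceil\log_23L\rceil$. Attach to each proper dyadic interval $S\subset\{1,\dots,2^d\}$ an independent complex Gaussian vector $w_S$, with $\mathrm E\,w_i\bar w_j=\delta_{ij}$ and $\mathrm E\,w_iw_j=0$. Let $S'$ be the sibling of $S$. Set $\epsilon_S=1$ if $S$ lies to the right of $S'$, and $\epsilon_S=-1$ otherwise. Define
$$\eta_k=d^{-1/2}\sum_{S\ni k}w_S\ \ \text{(letters }x),\qquad \eta_l=\frac i2\,d^{1/2}\sum_{S\ni l}\epsilon_S\,\bar w_{S'}\ \ \text{(letters }\pi).$$
Two distinct places are separated by exactly one pair of siblings. The $\eta$'s therefore have the required contraction, and no contraction between letters of the same kind.

Let $X_k$ be $\eta_k$ plus the position or momentum component of $\zeta+i\zeta'/\sqrt2$, according to the letter. The expectation of a flat word with form $T'$ equals $\mathrm E\,T'(X_1,X_2,\dots)$. It is bounded by $|T'|\,\mathrm E\prod_k(|X_k|/\sqrt N)$.

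For a letter $x$, the $L^{6L}$ norm of $|X_k|$ is at most $C\sqrt N$, since $L\le N$. For a letter $\pi$, the $L^{2\ell}$ norm is at most $C\sqrt N(d+\kappa)$. Hölder's inequality concludes the proof. ∎

**Lemma 2.** *For $N\ge N(\ell)$ one can take $\kappa=C\gamma^2$, both in the Gibbs state and in its evolution under $H$ at any time.*

*Proof.* Let $W=1+P^2/N$ and $\|\psi\|_j=\|W^j\psi\|$. Consecutive eigenvalues of $W$ have ratio at most $1+2/N$. The potential $V$ has norm at most $C\gamma N$ and changes $l$ by at most $N^{1/3}$. Splitting $V$ according to this change gives, for large $N$,
$$\|W^jVW^{-j}-V\|\le CjN^{-1/3}\|V\|\le\|V\| .$$
With $h=H/N$ it follows that
$$\|h\psi\|_j\le C\gamma\|\psi\|_{j+1},\qquad \|\psi\|_{j+1}\le C\|h\psi\|_j+C\gamma\|\psi\|_j .$$
By induction, $\|\psi\|_j$ and $\max_{k\le j}\|h^k\psi\|$ agree up to a factor $(C\gamma)^j$. The latter is conserved by the evolution. The same comparison holds for $H_0$.

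On harmonics of degree $l$ we have $P^2\ge l/2$, and their number is at most $\binom{N+l-1}{l}$. Therefore $\langle e^{\beta H_0/2}\rangle\le e^{C\gamma N}$, and $\langle(H_0/N)^{2k}\rangle\le(C\gamma)^{2k}$ for $N\ge k$. Together these bounds show that the expectation of $W^{2j}$ is at most $(C\gamma)^{8j}$ at all times. ∎

In particular, tame scalars have bounded averaged expectations. We shall also use the following consequence of $\log(L+1)\le\log(n+2)+L/n$:
$$(\log(L+1)+\kappa)^n\le(2\kappa\log(n+2))^ne^L\qquad(n,\kappa\ge1). \tag{3}$$

### 3.2 Regularity in time

Let $\Lambda_n=n!\log^n(n+2)$.

**Lemma 3.** *For $N\ge N(n,p)$ and all real $t$,*
$$N^{-p}\sum_I\big\langle\big(\partial_t^ns_I(t)\big)^2\big\rangle\le\big[C^p(C\gamma^3)^n\Lambda_n\big]^2 .$$
*The same bound holds for $r_I(u)$ with $u$ real.*

*Proof.* The left side is the expectation of $N^{-p}\sum_I(\mathcal L^ns_I)^2$ in the state at time $t$. Each application of $\mathcal L$ chooses a letter and replaces it by one of the words in (2). This adds at most one momentum and does not decrease the length.

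If the final length is $L$, there are at most $L^n\le n!\,e^L$ choices of letters. The square has at most $2n$ momenta, so we apply Lemmas 1 and 2, and (3) with $2n$ in place of $n$. Apart from $[n!\,(C\gamma^2\log(n+2))^n]^2$, all factors are exponential in the lengths, with a fixed base. Summing them against the sizes of the replacements gives $C^p(C\gamma)^n$ for each of the two copies of $\mathcal L^ns_I$. ∎

Let $\mathcal D$ be the class of smooth functions on a box whose derivatives of total order $n$ are bounded by $A^{n+1}\Lambda_n$, for some $A$. Since $\Lambda_n^{1/n}\asymp n\log n$, the series $\sum_n\Lambda_n^{-1/n}$ diverges. By the Denjoy-Carleman theorem [20], applied along segments, *a function in $\mathcal D$ whose Taylor series vanishes at one point is zero.*

The class is stable under derivatives, primitives and linear substitutions. By the Leibniz rule it is stable under products, and the derivatives of $f^p$ are bounded by $(2A)^{n+p}\Lambda_n$. It is therefore stable under composition with entire functions.

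### 3.3 Large $N$ limit and expected values

**Lemma 4.** *Interleave the letters of several tame scalars, keeping the order within each. The result differs from their product by $N^{-1}$ times a tame scalar.*

*Proof.* At most $L^2$ exchanges of adjacent letters belonging to different words $T_1,T_2$ are needed. Each produces a commutator (1). The terms with an explicit $1/N$ have the required form. The term $\delta_{ij}$ contracts a slot of $T_1$ with a slot of $T_2$. As a linear form in that slot, $T_k$ has Euclidean norm at most $|T_k|/\sqrt N$. The contraction thus has size at most $|T_1||T_2|/N$. ∎

Let $\mathcal A$ be the $*$-algebra generated by the $U_p$ and by the normalised scalar products of the vectors $\mathcal L^ks^a$, $\mathcal L_0^ks^a$, $\mathcal L^kF^a$. These vectors are Hermitian, and the letters $X,Y$ below refer to them. Pass to a subsequence along which $\mathbb E_J\langle A\rangle$ converges for all $A\in\mathcal A$.

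The limit is a positive functional. By Lemma 4 it does not depend on the order of the factors. By Lemma 1 and (3), the $j$-th moment of a Hermitian $A$ is at most $(C_A\log(j+2))^{k_Aj}$ for some constants $C_A,k_A$.

Nussbaum's theorem [16] states that a positive functional on polynomials, whose marginal moments satisfy Carleman's condition, is represented by a unique measure. Together with Kolmogorov's extension theorem, it gives random variables $[A]$ such that
$$\lim\mathbb E_J\langle A_1\cdots A_k\rangle=\mathbb E\,[A_1]\cdots[A_k].$$
All their exponential moments are finite, so polynomials in them are dense in every $L^k$ with $k<\infty$.

We write $(X,Y)=[X\cdot Y/N]$, so that $q_{ab}=(s^a,s^b)$. Testing against $|[B]|^2$, for $B\in\mathcal A$, shows that *every Gram matrix $(X_j,X_k)$ is almost surely Hermitian and non-negative.*

**Lemma 5.** *If $X,Y$ belong to the same replica, $(\mathcal L_0X,Y)=-(X,\mathcal L_0Y)$. If they belong to different replicas, $(X,\mathcal L_0Y)=0$.*

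*Proof.* Let $A$ be a Hermitian tame scalar of one replica, and write $\langle Ae^{iH_0u}Ae^{-iH_0u}\rangle=\int e^{i\lambda u}\sigma(d\lambda)$. Then
$$\langle[A,[H_0,A]]\rangle=2\int\lambda\,d\sigma=\int\lambda(1-e^{-\beta\lambda})\,d\sigma . \tag{4}$$
By Lemma 4 this is $O(1/N)$, up to a power of $\gamma$, and the same holds with $\mathcal L_0A$ in place of $A$. Since $\lambda^2\le C(\lambda+\lambda^3)(1-e^{-\beta\lambda})$, we get $\langle(\mathcal L_0A)^2\rangle=O(1/N)$. The real and imaginary parts of $X\cdot Y/N$ give the first claim.

For different replicas the state factorises, and
$$\langle|X\cdot\mathcal L_0Y/N|^2\rangle\le\frac{\langle X\cdot X\rangle}N\,\sup_{|v|^2=N}\langle|\mathcal L_0(v\cdot Y/N)|^2\rangle .$$
The supremum is $O(1/N)$, because the previous estimate is uniform in $v$. ∎

### 3.4 The imaginary time branch

Fix a replica and define $h_k$ by $(s,\mathcal L_0^ks)=i^kh_k$. Lemma 5 gives $(\mathcal L_0^js,\mathcal L_0^ks)=(-i)^ji^kh_{j+k}$. By positivity, the $h_k$ are the moments of a random probability measure $\nu$ on $\mathbb R$.

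Lemma 3 gives $\mathbb E\,h_{2n}\le(C^{n+1}\Lambda_n)^2$. By the Borel-Cantelli lemma a bound of the same form holds almost surely. Carleman's criterion then shows that $\nu$ is unique and that polynomials are dense in $L^2(\nu)$.

**Lemma 6.** *For each $Y$, of any replica, there is a random function $y(u)=:(Y,r(u))$, analytic in the strip $0<\mathrm{Im}\,u<\beta$ and smooth on its closure, with*
$$y^{(n)}(0)=(Y,\mathcal L_0^ns),\qquad |y^{(n)}(u)|^2\le(Y,Y)\,h_{2n}.$$
*For $B\in\mathcal A$ and $u$ in the closed strip,*
$$\lim N^{-p}\sum_I\mathbb E_J\langle B\,Y^1_{i_1}\cdots Y^p_{i_p}\,r_I(u)\rangle=\mathbb E\,[B]\prod_{k=1}^p(Y^k,r(u)). \tag{5}$$

*Proof.* By Gram positivity, the functional $(i\lambda)^n\mapsto(Y,\mathcal L_0^ns)$ has norm at most $(Y,Y)^{1/2}$ on $L^2(\nu)$. For real $u$, let $y(u)$ be its value on $e^{i\lambda u}$. Put $y(u+i\beta)=\overline{y(u)}$ and take the bounded harmonic extension to the strip.

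On the boundary lines, Hölder's inequality for $\nu$ bounds the $n$-th derivative of $\prod_ky_k$ by $p^nh_{2n}^{1/2}\prod_k(Y^k,Y^k)^{1/2}$. The right side of (5) is therefore in $\mathcal D$ on both lines.

At finite $N$, the expression on the left is bounded and analytic in the strip. By the KMS condition, its value at $u+i\beta$ is obtained by moving $r_I(u)$ to the far left. The Cauchy-Schwarz inequality and Lemma 3 bound its derivatives on both lines, and hence in the strip. Every limit point is thus analytic, and in $\mathcal D$ on both lines.

By Lemma 4, the two sides of (5) have the same Taylor series at $0$ and at $i\beta$. So they agree on the boundary. For $p=1$ this shows that $\mathbb E[B]y$ is analytic for every $B$. Hence $y$ is almost surely analytic, and (5) follows for all $p$. The bound on $y^{(n)}$ extends to the strip by the maximum principle. ∎

If $Y$ belongs to another replica, Lemma 5 gives $(Y,r(u))=(Y,s)$. For $Y=s$ we obtain $G_0(u):=(s,r(u))=\int e^{i\lambda u}d\nu$, and $(\mathcal L_0^ks,r(u))=(-1)^kG_0^{(k)}(u)$.

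The relation $G_0(u+i\beta)=G_0(-u)$ means that $\nu(-d\lambda)=e^{-\beta\lambda}\nu(d\lambda)$. By (1), $h_1=1/(2m_0)$. Thus
$$Q(\tau):=G_0(i\tau)=\int e^{-\lambda\tau}d\nu$$
is strictly convex, symmetric about $\beta/2$ and analytic in $(0,\beta)$, with $Q(0)=1$ and $Q'(0)=-1/(2m_0)$. At this stage $Q$ is random. By (5), hypothesis (H1) says precisely that it is not.

### 3.5 The average over disorder

In this subsection and the next, $s(t)$ and $r(u)$ with real arguments stand for their formal Taylor series in replica 1. Identities hold coefficient by coefficient.

**Lemma 7.** *Let $Y$ be $s(t')$, $r(u)$ or $s^2$. Let $Y$ and $B\in\mathcal A$ involve only replicas $1,\dots,n$. Then $\mathbb E[B](F(t),Y)=\mathbb E[B]\,\Xi_n$, where*
$$\begin{aligned}\Xi_n={}&i\int_0^t\big[\xi'((s(t),s(v)))-\xi'((s(v),s(t)))\big]\,(s(v),Y)\,dv+\Xi^Y\\&+\sum_{c=1}^n\int_0^\beta\xi_1'((s(t),r^c(i\tau)))\,(Y,r^c(i\tau))\,d\tau-n\beta\,\xi_1'((s(t),s^{n+1}))\,(Y,s^{n+1}).\end{aligned} \tag{6}$$
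*Here $\Xi^{s^2}=0$ and*
$$\begin{aligned}\Xi^{s(t')}&=-i\int_0^{t'}\xi'((s(t),s(v)))\big[(s(v),s(t'))-(s(t'),s(v))\big]dv,\\ \Xi^{r(u)}&=-i\int_0^u\xi_1'((s(t),r(v)))\big[G_0(u-v)-G_0(v-u)\big]dv .\end{aligned}$$

*Proof.* Write $I\setminus k$ for $I$ without its $k$-th entry. Then
$$\frac{F(t)\cdot Y}N=\sum_pN^{-(p+1)/2}\sum_I(J_pg_I+J_p'g_I')\sum_{k=1}^ps_{I\setminus k}(t)\,Y_{i_k}.$$
Gaussian integration by parts replaces the coupling by $\partial=J_p\partial_{g_I}+J'_p\partial_{g'_I}$. This derivative satisfies
$$\partial H=-(J_p^2+J_p'^2)N^{-(p-1)/2}s_I,\qquad \partial H_0=-J_pJ_p^0N^{-(p-1)/2}s_I .$$
It acts in four places.

*On $s_{I\setminus k}(t)$.* Duhamel's formula $\partial X(t)=i\int_0^t[(\partial H)(v),X(t)]\,dv$ produces interleaved products of $p$ scalar products. Lemma 4 turns them into the first term of (6).

*On $Y$.* The same formula, with $H$ or $H_0$, gives $\Xi^Y$.

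*On the state of replica $c$.* The derivative changes an expectation $\langle A\rangle$ by
$$-\int_0^\beta\langle A\,(\partial H_0^c)(i\tau)\rangle\,d\tau+\beta\langle A\rangle\langle\partial H_0\rangle .$$
We write the last factor with replica $n+1$. Then (5) gives the second line of (6).

*On $B$.* In the multilinear form of $B$, one coupling tensor is replaced by $N^{-(p+1)/2}X_1\otimes\cdots\otimes X_p$, with $|X_k|^2=O(N)$. On unit vectors this tensor is $O(N^{-1/2})$, whereas the coupling tensor was bounded by $4^p\gamma\sqrt N$. The contribution is $N^{-1}$ times a tame scalar.

By Lemma 1, and the maximum principle for the imaginary time insertion, the $p$-th term is bounded by an exponential in $p$ divided by $p!$, uniformly in $N$. The limit therefore commutes with the sum over $p$. ∎

The second relation we need follows from (2) and Lemma 4:
$$m\,\partial_t^2(s(t),Y)+[Z(t)]\,(s(t),Y)=(F(t),Y),\qquad [Z(t)]=m(\dot s(t),\dot s(t))+(F(t),s(t)). \tag{7}$$

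### 3.6 The replica structure

Assume (H) and write $S_j=\mathcal L^js$.

**Lemma 8.** *The quantities $(S_j,S_k)$ and $(S_j,r(u))$ are not random. For $c\ne1$, $(S_j,s^c)=M_j(q_{1c})$ with $M_j$ a non-random continuous function.*

*Proof.* We first reduce sums over replicas. Write $\simeq$ for equality of conditional expectations given the overlaps of $n\ge2$ replicas. By (H2),
$$\sum_{c=2}^nw(q_{1c})-n\,w(q_{1,n+1})\simeq-\int w\,d\mu . \tag{8}$$
Here $w$ may also depend on $q=q_{12}$, and replicas 1 and 2 may be exchanged. For any function $\Phi$, ultrametricity gives, with $x=q_{1c}$ and $y=q_{2c}$,
$$\Phi(x)y=\Phi(x)q+\Phi(q)y-\Phi(q)q+[\Phi(q)-\Phi(x)](q-x)_+ .$$
Applying (8) to each term, we obtain
$$\begin{aligned}&\sum_{c=3}^n\Phi(q_{1c})q_{2c}-n\,\Phi(q_{1,n+1})q_{2,n+1}\\&\qquad\simeq-\int\Big\{q\,\Phi(q')+q'\Phi(q)+[\Phi(q)-\Phi(q')](q-q')_+\Big\}\mu(dq').\end{aligned} \tag{9}$$

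We now argue by induction. The lemma holds for orders $0$ and $1$, by (H1), Lemma 5 and $S_1=(m_0/m)\mathcal L_0s$. Here $M_0(q)=q$ and $M_1=0$.

Suppose it holds up to order $k+1$. Let $j\le k$, and let $Y$ be one of $S_0,\dots,S_{k+1}$, or some $\mathcal L_0^ls$, or $s^2$. Put $\Theta=(\mathcal L^jF,Y)$, and call $\Xi_n$ the corresponding coefficient of (6). It contains only quantities covered by the induction hypothesis, so it is a continuous function of the overlaps of $n+1$ replicas.

By (8) and (9), $\Xi_n\simeq\Psi$ with $\Psi$ independent of $n$. This $\Psi$ is a continuous function of $q_{12}$ if $Y=s^2$, and a constant otherwise. Lemma 7 then gives $\mathbb Ef\Theta=\mathbb Ef\Psi$ for every continuous function $f$ of finitely many overlaps. Therefore
$$\mathbb E|\Theta|^2=\mathbb E\,\bar\Theta\,\Xi_2=\mathbb E\,\bar\Psi\,\Xi_2=\mathbb E|\Psi|^2=\mathbb E\,\bar\Psi\,\Theta .$$
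The first equality is Lemma 7 with $[B]=\bar\Theta$, and the second uses $f=\bar\Xi_2$. It follows that $\Theta=\Psi$ almost surely.

By (7), the coefficients of $[Z(t)]$ up to order $k$ are constants, and $(S_{k+2},Y)$ has the claimed form.

It remains to take $Y=S_{k+2}$. In the coefficient of $t^kt'^{\,k+2}$ in (6), this vector is paired only with vectors just treated. The same argument applies and shows that $(S_{k+2},S_{k+2})$ is constant. ∎

The proof also shows that $(F(t),Y)$ equals (6), with the replica sums replaced by the right sides of (8) and (9).

### 3.7 The dynamic equations

The unknowns are $G(t,t')=\overline{G(t',t)}$, $K(t,\tau)$, and $M(t,q)$ for $q\in\mathrm{supp}\,\mu$. Define, for $v\le t$,
$$\begin{aligned}R(t,v)&=-2\,\mathrm{Im}\,G(t,v),&\Sigma(t,v)&=-2\,\mathrm{Im}\,\xi'(G(t,v)),\\ \Gamma(t,\tau)&=\xi_1'(K(t,\tau)),&\Phi(t,q)&=\xi_1'(M(t,q)).\end{aligned}$$
The equations are
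$$\begin{aligned}(m\partial_t^2+z(t))\,G(t,t')={}&\int_0^t\Sigma(t,v)G(v,t')\,dv+\int_0^{t'}\xi'(G(t,v))R(t',v)\,dv\\&+\int_0^\beta\Gamma(t,\tau)K(t',\tau)\,d\tau-\beta\int\Phi(t,q)M(t',q)\,\mu(dq),\end{aligned} \tag{10}$$

$$\begin{aligned}(m\partial_t^2+z(t))\,K(t,\tau)={}&\int_0^t\Sigma(t,v)K(v,\tau)\,dv+\int_0^\beta\Gamma(t,\tau')\,Q(|\tau-\tau'|)\,d\tau'\\&-\beta\int\Phi(t,q)\,q\,\mu(dq),\end{aligned} \tag{11}$$

$$\begin{aligned}(m\partial_t^2+z(t))\,M(t,q)={}&\int_0^t\Sigma(t,v)M(v,q)\,dv+\int_0^\beta\big[q\,\Gamma(t,\tau)+\Phi(t,q)Q(\tau)\big]d\tau\\&-\beta\int\Big\{q\,\Phi(t,q')+q'\Phi(t,q)+[\Phi(t,q)-\Phi(t,q')](q-q')_+\Big\}\mu(dq').\end{aligned} \tag{12}$$

With $\mathcal F(t,t')$ the right side of (10), the Lagrange multiplier is
$$z(t)=\big[m\,\partial_t\partial_{t'}G+\mathcal F\big]_{t'=t}. \tag{13}$$
The initial conditions are
$$\begin{gathered}G(0,0)=1,\qquad m\,\partial_tG(0,0)=-\tfrac i2,\qquad m^2\partial_t\partial_{t'}G(0,0)=m_0^2Q''(0),\\ K(0,\tau)=Q(\tau),\qquad m\,\partial_tK(0,\tau)=i\,m_0Q'(\tau),\\ M(0,q)=q,\qquad \partial_tM(0,q)=0 .\end{gathered} \tag{14}$$
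By a solution we mean functions that are smooth in the real times, with derivatives locally bounded uniformly in $\tau$ and $q$.

**Theorem 1.** *Assume (H). Equations (10)–(14) have a unique solution, defined for all $t,t'\ge0$. As $N\to\infty$, $G_N\to G$ and $K_N\to K$ uniformly on compact sets, in probability over the disorder. For every continuous $f$,*
$$\lim\mathbb E_J\Big\langle f\Big(\frac{s^1\cdot s^2}N\Big)\frac{s^1(t)\cdot s^2}N\Big\rangle=\int f(q)M(t,q)\,\mu(dq). \tag{15}$$

*Proof.* We work along the subsequence of Sec. 3.3. Uniqueness will then give convergence along the whole sequence.

*Convergence.* By Lemma 8, the Taylor coefficients at the origin of $G_N(t,t')$ and of $\langle s(t)\cdot r(u)\rangle/N$ converge in mean square to constants. Along a further subsequence they converge almost surely, and $\gamma\le C$ eventually.

Lemma 3 and the Cauchy-Schwarz inequality bound all derivatives of both functions. For complex $u$ we use the maximum principle, as in Lemma 6. Limit points therefore exist and belong to $\mathcal D$. They all have the same Taylor series, so they coincide. Call them $G(t,t')$ and $\tilde K(t,u)$, and put $K(t,\tau)=\tilde K(t,i\tau)$. By the same argument, $\partial_t^j\tilde K(0,u)=(S_j,r(u))$ throughout the strip.

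*Construction of $M$.* The kernel $G$ is non-negative definite. It is thus the Gram kernel of a curve $e(t)$ in a Hilbert space, with $\|e^{(n)}(t)\|\le C^{n+1}\Lambda_n$. By the Denjoy-Carleman theorem, $e(t)$ lies in the closed span of the vectors $e^{(n)}(0)$.

Gram positivity shows that, for $q\in\mathrm{supp}\,\mu$, the functional $e^{(n)}(0)\mapsto M_n(q)$ has norm at most one. Let $M(t,q)$ be its value on $e(t)$. Then $M$ is continuous in $q$, belongs to $\mathcal D$ uniformly in $q$, and has derivatives $M_n(q)$ at $t=0$. The right side of (15), and any limit point of its left side, are in $\mathcal D$ with equal Taylor series. This proves (15).

*The equations.* Define $z$ by (13). By Sec. 3.6, Eq. (7) with $Y=s(t')$ and with $Y=s^2$ says that the two sides of (10) and of (12) have the same Taylor series. Both sides are in $\mathcal D$, so they are equal.

For $Y=r(u)$ we get in the same way an equation for $\tilde K(t,u)$ at real $u$. Its memory and replica terms are those of (11). With $\phi(v)=\xi_1'(\tilde K(t,v))$, the remaining terms are
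$$\begin{aligned}&-i\int_0^u\phi(v)\big[G_0(u-v)-G_0(v-u)\big]dv+\int_0^\beta\phi(i\tau)G_0(i\tau-u)\,d\tau\\&\qquad=-i\int_0^u\phi(v)G_0(u-v)\,dv-i\int_u^{i\beta}\phi(v)G_0(v-u)\,dv .\end{aligned} \tag{16}$$
The equality is Cauchy's theorem. The last expression, taken along straight segments, is analytic for $u$ in the strip. Setting $u=i\tau$ gives (11). The conditions (14) follow from (1), $S_1=(m_0/m)\mathcal L_0s$ and Sec. 3.4.

*Uniqueness.* Given two solutions, let $\varepsilon(T)$ be the largest difference between their values of $\partial_t^j\partial_{t'}^kG$, $\partial_t^jK$ and $\partial_t^jM$, for $j,k\le1$ and times up to $T$. The multipliers $z$, the right sides of (10)–(12), and the derivatives $\partial_{t'}\mathcal F$ all differ by $O(\varepsilon(T))$.

Suppose $\varepsilon(T_0)=0$, as is true for $T_0=0$. Integrate the equations and the $t'$ derivative of (10) from $T_0$, and use $G(T_0,t')=\overline{G(t',T_0)}$. This gives $\varepsilon(T)\le C_T(T-T_0)\varepsilon(T)$, with $C_T$ locally bounded. So $\varepsilon$ vanishes slightly beyond $T_0$, and by continuation it vanishes everywhere. ∎

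### 3.8 Paramagnetic and one-step initial conditions

For $\mu=\delta_0$ one has $M=0$. Write $G(t,t')=C(t,t')-\frac i2R(t,t')$ for $t\ge t'$. The real and imaginary parts of (10), together with (11), are then the equations of [1] for $C$, $R$ and $G^\lceil=K$, with $q_d=Q$.

Two details differ from the preprint of [1].

1. The mixed correlation starts with the non-zero velocity given in (14), whereas [1] sets this derivative to zero. The case $H=H_0$ confirms (14), since then $K(t,\tau)=Q(\tau+it)$.
2. The two contour-ordered mixed correlations are the same function. Their memory terms must therefore have the same sign, which is the one in (11).

For a one-step state, $\mu=x\delta_0+(1-x)\delta_{q_1}$, one has $M(t,0)=0$. With $M(t)=M(t,q_1)$, Eq. (12) reduces to
$$(m\partial_t^2+z)M=\int_0^t\Sigma(t,v)M(v)\,dv+q_1\int_0^\beta\Gamma(t,\tau)\,d\tau+\xi_1'(M)\Big[\int_0^\beta Q\,d\tau-\beta(2-x)q_1\Big].$$
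The last terms of (10) and (11) become $-\beta(1-x)\xi_1'(M(t))M(t')$ and $-\beta(1-x)\xi_1'(M(t))\,q_1$.

### 3.9 Equilibrium

We now prove the static hypothesis.

**Theorem 2.**

*(a) If $7\beta^2\xi_0''(1)<1$, then (H) holds along the full sequence of sizes, for every $m_0$, with $\mu=\delta_0$. The function $Q$ solves*
$$\hat Q_k\big(m_0\omega_k^2+z_0-\widehat{\xi_0'(Q)}_k\big)=1,\qquad Q(0)=1, \tag{17}$$
*for some constant $z_0$, where $\omega_k=2\pi k/\beta$ and $\hat f_k=\int_0^\beta e^{i\omega_k\tau}f\,d\tau$. It is the only continuous solution with all $\hat Q_k>0$.*

*(b) Fix any $\beta$, $m_0$, coefficients $J_p^*=O(1/p!)$, and $\epsilon>0$. Let $J_p^0=J_p^*+\epsilon x_p/p!$, with the $x_p$ independent and uniform in $[0,1]$. Every sequence of sizes has a subsequence $\mathcal N$ with the following property. For almost every $(x_p)$, each subsequence of $\mathcal N$ has a further subsequence along which (H) holds.*

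*Proof of (a).* Take any subsequence as in Sec. 3.3. We use (6) and (7) with $H=H_0$ and $t=0$.

The symmetry of $\nu$ gives
$$\frac1{2m_0}=h_1=\int\lambda\tanh(\beta\lambda/2)\,d\nu\le\frac{\beta h_2}2 .$$
Hence $[Z]=m_0h_2+(F,s)\ge\beta^{-1}+(F,s)$. By Lemma 5 and (7), $[Z]\,q_{12}=(F,s^2)$.

Let $\theta=\beta\xi_0'(1)$, and note that $|\xi_0'(x)|\le\xi_0'(1)|x|$ on $[-1,1]$. Write $Q_c$ for the function $Q$ of replica $c$. Lemma 7 with $n=2$ gives
$$\begin{aligned}\mathbb E\,q_{12}(F,s^2)&=\mathbb E\,q_{12}\Big\{q_{12}\!\int\!\xi_0'(Q_1)+\xi_0'(q_{12})\!\int\! Q_2-2\beta\xi_0'(q_{13})q_{23}\Big\}\le4\theta\,\mathbb E\,q_{12}^2,\\ \mathbb E\,q_{12}^2(F,s)&=\mathbb E\,q_{12}^2\Big\{\int\!\xi_0'(Q_1)Q_1+\beta\xi_0'(q_{12})q_{12}-2\beta\xi_0'(q_{13})q_{13}\Big\}\ge-3\theta\,\mathbb E\,q_{12}^2 .\end{aligned}$$
So $(\beta^{-1}-7\theta)\,\mathbb E\,q_{12}^2\le0$. Since $\xi_0'(1)\le\xi_0''(1)$, we conclude that $q_{12}=0$, and (H2) holds.

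The replica terms in (6) now vanish. As $B$ is arbitrary, $(F,r(u))$ equals (16) almost surely, with $\phi=\xi_0'(G_0)$. Quasi-analyticity and continuation to $u=i\tau$ turn (7) into
$$-m_0Q''(\tau)+[Z]\,Q(\tau)=\int_0^\beta\xi_0'(Q(\tau'))\,Q(|\tau-\tau'|)\,d\tau' .$$
Together with $Q'(0)=-Q'(\beta)=-1/(2m_0)$, this is (17). Also $\hat Q_k>0$, because $Q$ is a non-constant positive mixture of the functions $\cosh\lambda(\tau-\beta/2)$.

Any solution with $\hat Q_k>0$ has $|Q|\le1$ and $\hat Q_k\le\beta$. Let $Q,\tilde Q$ be two such solutions and let $D=Q-\tilde Q$. Subtract the equations for $1/\hat Q_k$, multiply by $\hat D_k$ and sum over $k$. The multipliers drop out because $\sum_k\hat D_k=0$. Parseval's identity leaves
$$\beta^{-2}\sum_k\hat D_k^2\le\sum_k\frac{\hat D_k^2}{\hat Q_k\hat{\tilde Q}_k}=\beta\int_0^\beta D\,\big[\xi_0'(Q)-\xi_0'(\tilde Q)\big]d\tau\le\xi_0''(1)\sum_k\hat D_k^2 .$$
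Hence $D=0$. So $Q$ is not random and does not depend on the subsequence, which proves (H1).

*Proof of (b).* The functions $N^{-1}\mathbb E_J\log\mathrm{Tr}\,e^{-\beta H_0}$ of $(x_p)$ are convex, bounded and equicontinuous in the product topology. Choose $\mathcal N$ so that they converge. For almost every $(x_p)$, the limit is differentiable in each $x_p$, and every $J_p^0$ is non-zero. Fix such a point, and a further subsequence as in Sec. 3.3.

Changing $J_p^0$ tilts the path measure exponentially by $N\int U_p\,d\tau$. Differentiability, Gaussian concentration of the free energy, and the exponential Chebyshev inequality show that $\beta^{-1}\int U_p\,d\tau$ converges in probability to a constant $u_p$. The convergence also holds in mean square, since $|U_p|\le4^p\gamma$.

For $A=U_p-u_p$, the inequality $e^{-\lambda\tau}\ge1-\lambda\tau$ and (4) give $\langle A^2\rangle\le\langle A\,A(i\tau)\rangle+O(1/N)$. Averaging over $\tau$ and the disorder, we find $[U_p]=u_p$.

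Integration by parts in $U_p$, as in Lemma 7, now yields for every $p\ge2$
$$\frac{u_p}{J_p^0}\,\mathbb E[B]=\mathbb E[B]\Big\{\int_0^\beta Q^p\,d\tau+\beta\sum_{c=2}^nq_{1c}^p-n\beta\,q_{1,n+1}^p\Big\}. \tag{18}$$

Take $n=1$, and let $B$ run over polynomials in the $h_k$. Let $\omega_Q$ be the image under $Q$ of Lebesgue measure on $[0,\beta]$. Let $\mu_Q$ be the conditional law of $q_{12}$ given $Q$. By (18), the signed measure $\omega_Q-\beta\mu_Q$ has non-random moments of every order $p\ne1$. Polynomials without a linear term are dense in $C[-1,1]$, so this measure is not random.

By Lemma 5 and (1), $(s^2,P^1)=0$ and $(s^1,P^1)=i/2$. Gram positivity for $s^1,s^2,P^1$ then gives
$$\tfrac14\le(1-q_{12}^2)\,m_0^2h_2 .$$
Thus $\mu_Q$ vanishes near $1$, and any two realisations of $\omega_Q$ agree near $1$.

Each $Q$ is symmetric and strictly decreasing on $[0,\beta/2]$. Any two realisations therefore agree near $\tau=0$, and everywhere by analyticity. This proves (H1).

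Finally, subtract from (18) its case $n=1$, $B=1$, multiplied by $\mathbb E[B]$. This gives (8) for $w(q)=q^p$ with $p\ge2$. It holds trivially for constants, and hence for all continuous $w$ by density. This is (H2). ∎

## 4 Conclusions

Equations (10)–(14) give the exact large $N$ dynamics after a quench from any thermal state satisfying (H). They are causal. Once $Q$ and $\mu$ are known, the functions $G$, $K$ and $M$ can be advanced together in real time.

For the pure $p$-spin model of [1], the result is unconditional when $\beta^2J_0^2\,p(p-1)<2/7$, whatever the masses and the final coupling. At any other temperature it holds, along subsequences, after an arbitrarily small generic change of $H_0$. If $H$ is a pure $p$-spin Hamiltonian, $\xi$ and $\xi_1$ remain monomials under this change, so the equations keep their form.

Some questions remain open. We have not proved (H) for the unperturbed pure model at low temperature, nor identified $Q$ and $\mu$ there with the replica solution of [3]. The argument gives no rate of convergence in $N$. It also does not address the long-time behaviour of the solution, which decides whether the system thermalises, ages or stays trapped.
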